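# A short proof of the stability theorem for asymptotically orthonormal sequences of reproducing kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fricain and Rupam proved that asymptotically orthonormal sequences of reproducing kernels in a de Branges–Rovnyak space are stable under small perturbations of the points. We prove their theorem in full, boundary points included, from Cauchy's formula, Hölder's inequality and the classical Carleson embedding theorem. Two short supplements remove the theorem's geometric hypotheses and replace the exponent γ > 1/3 in its pseudohyperbolic corollary by γ = 0.

## 1. The theorem, previous work, and what is new

### Notation

Let $b$ belong to the closed unit ball of $H^\infty(\mathbb C_+)$ and not be a unimodular constant. The space $\mathcal H(b)=(I-T_bT_b^*)^{1/2}H^2$, with its range norm $\|\cdot\|$, has reproducing kernels
$$k_z(\zeta)=\frac{i}{2\pi}\,\frac{1-\overline{b(z)}b(\zeta)}{\zeta-\bar z}.$$
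Put $\kappa_z=k_z/\|k_z\|$. As usual, $E_2(b)$ is the set of real points where $b$ has an angular derivative in the sense of Carathéodory. At such a point $x$ the kernel $k_x$ belongs to $\mathcal H(b)$, and $f(x):=\langle f,k_x\rangle=\lim_{s\downarrow0}f(x+is)$; see [10].

A sequence $(x_n)$ is *asymptotically orthonormal* (an AOS) if, for all large $N$ and all finitely supported $(a_n)$,
$$c_N\sum_{n\ge N}|a_n|^2\le\Big\|\sum_{n\ge N}a_nx_n\Big\|^2\le C_N\sum_{n\ge N}|a_n|^2,\qquad c_N,\,C_N\to1 .$$
A *complete AOB* is an AOS which is also a Riesz basis. In that case $c_1,C_1$ denote its Riesz bounds.

Fix $1<p<2$, with conjugate exponent $q$. We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R)$. Constants implicit in $\lesssim$ depend only on $p$. For $z\in\overline{\mathbb C_+}$ and $t\in\mathbb R$, put
$$\rho(t)=1-|b(t)|^2,\qquad \mathfrak K_z(t)=\overline{b(z)}\,\frac{2-\overline{b(z)}b(t)}{(t-\bar z)^2},$$
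$$w(z)=\Big(\max\big\{\|k_z^2\|_q,\ \|\rho^{1/q}\mathfrak K_z\|_q\big\}\Big)^{-p/(p+1)} .$$
We set $w(z)=0$ if either norm is infinite or the boundary value $b(z)$ does not exist. This finite Borel function is the weight $w_p$ of [3, 7].

For a positive measure $m$ on $\overline{\mathbb C_+}$, the Carleson constant $[m]$ is the supremum of $m(Q)/H$ over all squares $Q=[x,x+H]\times[0,H]$.

Given $\lambda_n,\mu_n\in\mathbb C_+\cup E_2(b)$, let $I_n$ be the segment $[\lambda_n,\mu_n]$. Let $\nu$ be the sum of the length measures on these segments, and put
$$\eta_n=\frac1{\|k_{\lambda_n}\|^2}\int_{I_n}\frac{|dz|}{w(z)^2}.$$

**Theorem 1.** *Suppose that $(\kappa_{\lambda_n})$ is an AOS, $[\nu]<\infty$ and $\eta_n\to0$. Then $(\kappa_{\mu_n})$ is an AOS. If moreover $(\kappa_{\lambda_n})$ is a complete AOB and $[\nu]\sup_n\eta_n<\varepsilon_pc_1$, then $(\kappa_{\mu_n})$ is a complete AOB. Here $\varepsilon_p>0$ depends only on $p$.*

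This contains the main theorem of Fricain and Rupam [7, Theorem 3.6]. They take $\mu_n\in G_n$, where the sets $G_n\ni\lambda_n$ are required to make $[\nu]$ uniformly bounded and to make $\|k_{\mu_n}\|/\|k_{\lambda_n}\|\to1$. The last condition is a conclusion of our proof, so we do not assume it.

### Previous work

Under the restriction $\sup_n|b(\lambda_n)|<1$, with $b$ inner, stability was studied by Fricain [5] for Riesz bases and by Chalendar, Fricain and Timotin [4] for asymptotically orthonormal sequences. Baranov [2] removed the restriction for Riesz bases. Baranov, Fricain and Mashreghi [3] extended his theorem to general $b$, and [7] adapted their argument to the asymptotic setting. Recently Withanachchi [11] found sharp perturbation criteria for the special bases associated with Ahlfors regular Clark measures.

The only proof of the general theorem that I know is the one in [7]. It depends on:

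1. an integral representation of derivatives valid at boundary points ([6] and [3, Proposition 3.1]);
2. a lower bound for $w$ [3, Lemma 3.5];
3. the weighted Bernstein inequality [3, Theorem 4.1], obtained from items 1 and 2 by splitting the derivative into four integral operators and applying two boundedness theorems [1, Theorems 3.1 and 3.2];
4. a regularity result [3, Corollary 5.4] that justifies integrating $f'$ along real segments.

### What is new

Our proof uses none of these results and no lemma of [7]. Two observations shorten it.

* The formula for $f'(\zeta)$ holds with a **free parameter** in place of $b(\zeta)$. We freeze that parameter at $b(z)$ and differentiate at $z+is$. The resulting bound is independent of $s>0$, so no derivative is ever taken on the boundary.
* One application of Hölder's inequality bounds this derivative by a Poisson integral at the **raised point** $z+iw(z)$. Raising mass cannot increase a Carleson constant. This replaces both the lower bound for $w$ and the theorems on integral operators.

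The squared kernel and the use of $w(z)$ as a length scale come from [1, 3]. The plan of integrating along $I_n$ and finishing with a Paley–Wiener perturbation argument comes from [2].

The one substantial result we quote does not involve $b$. Let $P_\zeta(t)=\operatorname{Im}\zeta/(\pi|t-\zeta|^2)$ be the Poisson kernel.

**Carleson's theorem** [8, Chapter I, Theorem 5.6]. *If $1<r<\infty$, $m$ is a positive measure on $\mathbb C_+$ with $[m]<\infty$, and $\varphi\in L^r(\mathbb R)$, then*
$$\int\Big|\int_{\mathbb R}\varphi P_\zeta\,dt\Big|^r dm(\zeta)\le C(r)\,[m]\,\|\varphi\|_r^r .$$

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 prove two improvements which, to my knowledge, are new.

**Theorem 2.** *Theorem 1 holds with no assumption on $\nu$, if the smallness condition in its second part is replaced by $\sup_n\eta_n<\varepsilon_p'\,c_1/C_1$. Here $\varepsilon_p'>0$ depends only on $p$.*

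**Theorem 3.** *Let $\lambda_n,\mu_n\in\mathbb C_+$ satisfy $d_n:=|\lambda_n-\mu_n|/|\lambda_n-\bar\mu_n|\to0$. If $(\kappa_{\lambda_n})$ is an AOS, so is $(\kappa_{\mu_n})$. If $(\kappa_{\lambda_n})$ is a complete AOB and the $\mu_n$ are distinct, then $(\kappa_{\mu_n})$ is a complete AOB.*

The corresponding result [7, Corollary 3.13] requires $d_n=o\big((1-|b(\lambda_n)|)^\gamma\big)$ for some $\gamma>1/3$.

## 2. Proof of Theorem 1

### Step 1. Cauchy's formula with a free parameter

Let $u\in H^2$, $g=T_b^*u=P_+(\bar bu)$ and $f=u-bg$. By the definition of $\mathcal H(b)$, such $f$ are dense in it and $\|f\|^2=\|u\|_2^2-\|g\|_2^2$. Expanding the square gives $\|f\|_2^2=\|u\|_2^2-2\|g\|_2^2+\|bg\|_2^2$. Hence
$$F:=(|f|^2+\rho|g|^2)^{1/2}\quad\text{satisfies}\quad\|F\|_2=\|f\| .$$

The function $\bar bf-\rho g=\bar bu-g$ is orthogonal to $H^2$. In particular it is orthogonal to $\bar a(2-\bar ab)/(t-\bar\zeta)^2$ for every $a\in\mathbb C$ and $\zeta\in\mathbb C_+$. Subtracting this relation from Cauchy's formula $2\pi if'(\zeta)=\int f(t)(t-\zeta)^{-2}dt$, we get
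$$2\pi i f'(\zeta)=\int_{\mathbb R}\frac{(1-a\bar b)^2f+a(2-a\bar b)\rho g}{(t-\zeta)^2}\,dt .$$

Let $z\in\overline{\mathbb C_+}$ with $w(z)>0$. Take $a=b(z)$ and $\zeta=z+is$ with $s>0$. Since $|t-\zeta|\ge|t-z|$, $|f|\le F$ and $\rho|g|\le\rho^{1/2}F\le\rho^{1/q}F$,
$$|f'(z+is)|\lesssim\int_{\mathbb R}FD\,dt,\qquad\text{where } D:=|k_z|^2+\rho^{1/q}|\mathfrak K_z| . \tag{1}$$
Directly from the definitions, $D(t)\le4|t-z|^{-2}$ and $\|D\|_q^q\lesssim w(z)^{1-2q}$.

### Step 2. Hölder's inequality

Put $V(\zeta)=\big(\int F^pP_\zeta\,dt\big)^{1/p}$. For $h>0$ we have $P_{z+ih}(t)\gtrsim h/\max(h,|t-z|)^2$. Therefore
$$\int D^qP_{z+ih}^{\,1-q}\,dt\lesssim h^{q-1}\|D\|_q^q+h^{1-q}\!\int_{|t-z|>h}\frac{dt}{|t-z|^2}\lesssim h^{-q}\Big(\Big(\frac h{w(z)}\Big)^{2q-1}+1\Big).$$
Apply Hölder's inequality in (1) to $FP_{z+ih}^{1/p}$ and $DP_{z+ih}^{-1/p}$. As $x^{2q-1}\le1+x^{2q}$ for $x\ge0$, we obtain
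$$|f'(z+is)|\lesssim\Big(\frac1h+\frac h{w(z)^2}\Big)V(z+ih)\qquad(s,h>0). \tag{2}$$

### Step 3. Summation

Carleson's theorem, applied to $F^p\in L^{2/p}$, gives
$$\int V^2\,dm\lesssim[m]\,\|f\|^2 . \tag{3}$$

If $\eta_n<\infty$, then $w>0$ almost everywhere on $I_n$. Integrate $f'$ along $I_n+is$, use (2) with $h=w(z)$, and let $s\downarrow0$. By Cauchy–Schwarz,
$$|f(\mu_n)-f(\lambda_n)|^2\lesssim\Big(\int_{I_n}\frac{V(z+iw(z))}{w(z)}\,|dz|\Big)^2\le\eta_n\|k_{\lambda_n}\|^2\int_{I_n}V(z+iw(z))^2\,|dz| .$$

If $z+iw(z)$ lies in a Carleson square, then so does $z$. Thus the image of $\nu|_{\{w>0\}}$ under $z\mapsto z+iw(z)$ has Carleson constant at most $[\nu]$. Put $x_n=\kappa_{\lambda_n}$ and $y_n=k_{\mu_n}/\|k_{\lambda_n}\|$. Summing over $n\ge N$ and using (3), we find
$$\sum_{n\ge N}|\langle f,y_n-x_n\rangle|^2\le\delta_N^2\|f\|^2, \tag{4}$$
where $\delta_N^2\lesssim[\nu]\sup_{n\ge N}\eta_n\to0$.

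### Step 4. Perturbation

Since (4) holds for a dense set of $f$, duality gives
$$\Big\|\sum_{n\ge N}a_n(y_n-x_n)\Big\|\le\delta_N\Big(\sum_{n\ge N}|a_n|^2\Big)^{1/2}.$$
By the triangle inequality $(y_n)$ is an AOS, with constants $(\sqrt{c_N}-\delta_N)^2$ and $(\sqrt{C_N}+\delta_N)^2$ for large $N$. In particular $\|y_n\|\to1$, so the normalized sequence $(\kappa_{\mu_n})$ is also an AOS.

Suppose that $(x_n)$ is a Riesz basis. For a suitable $\varepsilon_p$, the smallness hypothesis gives $\delta_1<\sqrt{c_1}$. The operator $T:x_n\mapsto y_n$ then satisfies $\|T-I\|\le\delta_1/\sqrt{c_1}<1$, so it is invertible. Hence $(y_n)$ and $(\kappa_{\mu_n})$ are Riesz bases. ∎

## 3. Proof of Theorem 2

Consider any finite set of indices on which $\eta_n\le\eta$ and
$$\sum_n|\langle f,\kappa_{\lambda_n}\rangle|^2\le B\|f\|^2\qquad(f\in\mathcal H(b)).$$
We show that, if $\eta$ is small enough in terms of $p$, then
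$$\sum_n\frac{|f(\mu_n)-f(\lambda_n)|^2}{\|k_{\lambda_n}\|^2}\lesssim B\eta\,\|f\|^2. \tag{5}$$
For indices $n\ge N$, duality allows $B=C_N$. So (5) yields (4) with $\delta_N^2\lesssim C_N\sup_{n\ge N}\eta_n$ whenever this supremum is small. Since $c_1\le C_1$, Step 4 then proves both parts of the theorem.

In proving (5) we discard the indices with $\mu_n=\lambda_n$. We take $f$ and $V$ as in Section 2.

**One segment.** Let $I=[\lambda,\mu]$ be an initial subsegment of some $I_n$, of length $\ell>0$, and let $A=\int_Iw^{-2}|dz|$. Suppose that $A\ell\le1$, so that $h:=\sqrt{\ell/A}\ge\ell$. For $z\in I$ we have $P_{z+ih}\le8P_{\mu+ih}$, and hence $V(z+ih)\lesssim V(\mu+ih)$.

Integrate $f'$ along the path $z+i\theta|z-\lambda|+is$, $z\in I$, apply (2), and let $s\downarrow0$. This gives
$$|f(\mu+i\theta\ell)-f(\lambda)|\lesssim\Big(\frac\ell h+hA\Big)V(\mu+ih)=2\sqrt{A\ell}\;V(\mu+ih). \tag{6}$$
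Here $\theta=1$ is always allowed, and $\theta=0$ is allowed when $I=I_n$.

Write $\ell_n,A_n,h_n$ for these quantities when $I=I_n$. We claim that $A_n\ell_n\le1$. Otherwise, by continuity, some initial subsegment has $A\ell=1$ and $h=\ell$. Poisson's formula and Jensen's inequality give
$$|f(\zeta)|\le V(\zeta)\le(\pi\operatorname{Im}\zeta)^{-1/2}\|f\|.$$
So (6) with $\theta=1$ implies $|f(\lambda_n)|^2\lesssim\|f\|^2/\ell$. Thus $\|k_{\lambda_n}\|^2\lesssim1/\ell=A\le\eta\|k_{\lambda_n}\|^2$, which is impossible for small $\eta$.

**Summation.** Put $\zeta_n=\mu_n+i\ell_n$, and let $m$ be the sum of the point masses $\ell_n$ at $\zeta_n$. Each of these has Carleson constant at most $1$, so $[m]<\infty$. Raising $\zeta_n$ to $\mu_n+ih_n$ does not increase $[m]$. Hence (6) and (3) give
$$\sum_n\frac{|f(\mu_n+i\theta\ell_n)-f(\lambda_n)|^2}{\|k_{\lambda_n}\|^2}\lesssim\eta\,[m]\,\|f\|^2\qquad(\theta=0,1). \tag{7}$$
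By density this holds for all $f\in\mathcal H(b)$. The case $\theta=0$ proves (5), once we know that $[m]\lesssim B$.

**The Carleson constant.** Apply (7) with $\theta=1$ to a family consisting of one index. It gives $\|k_{\zeta_n}-k_{\lambda_n}\|\lesssim\sqrt\eta\,\|k_{\lambda_n}\|$, so $\|k_{\zeta_n}\|\ge\frac12\|k_{\lambda_n}\|$ for small $\eta$. Applied to the whole family, it now gives
$$\sum_n|\langle f,\kappa_{\zeta_n}\rangle|^2\lesssim(B+\eta[m])\|f\|^2 .$$
Let $Q$ be a Carleson square of side $H$, let $\xi$ be the midpoint of its top side, and take $f=\kappa_\xi$. Since $|1-\bar\alpha\beta|^2\ge(1-|\alpha|^2)(1-|\beta|^2)$, we have for $\zeta_n\in Q$
$$|\langle\kappa_\xi,\kappa_{\zeta_n}\rangle|^2\ge\frac{4H\operatorname{Im}\zeta_n}{|\zeta_n-\bar\xi|^2}\ge\frac{\ell_n}{2H}.$$
Therefore $[m]\lesssim B+\eta[m]$. As $[m]$ is finite and $\eta$ is small, $[m]\lesssim B$. ∎

## 4. Proof of Theorem 3

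This proof uses only Step 4 of Section 2. The point is that the difference of two nearby Cauchy kernels is dominated by the imaginary part of one of them.

We use the standard Clark representation [9, 10]. Herglotz's formula for $i(1+b)/(1-b)$ provides $\beta\ge0$ and a positive measure $\sigma$ on $\mathbb R$ such that
$$\frac{k_\zeta(z)}{(1-b(z))(1-\overline{b(\zeta)})}=\beta^2+\int\frac{d\sigma(t)}{(t-z)(t-\bar\zeta)} .$$
So $k_\zeta\mapsto(1-\overline{b(\zeta)})\big(\beta,(t-\bar\zeta)^{-1}\big)$ extends to an isometry $J:\mathcal H(b)\to\mathbb C\oplus L^2(\sigma)$. Its adjoint is
$$J^*(\alpha,\varphi)(z)=(1-b(z))\Big(\alpha\beta+\int\frac{\varphi(t)\,d\sigma(t)}{t-z}\Big).$$
Given $f\in\mathcal H(b)$, write $Jf=(\alpha,\varphi)$ and put $f^\#=J^*(0,|\varphi|)$. Then $f=J^*(\alpha,\varphi)$ and $\|f^\#\|\le\|f\|$.

The hypothesis implies that $\epsilon_n:=|\mu_n-\lambda_n|/\operatorname{Im}\lambda_n\to0$. When $\epsilon_n\le\frac12$,
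$$\Big|\frac1{t-\mu_n}-\frac1{t-\lambda_n}\Big|\le2\epsilon_n\operatorname{Im}\frac1{t-\lambda_n}\qquad(t\in\mathbb R).$$
Integrating against $|\varphi|\,d\sigma$ and multiplying by $|1-b(\lambda_n)|$, we get
$$\Big|\frac{1-b(\lambda_n)}{1-b(\mu_n)}f(\mu_n)-f(\lambda_n)\Big|\le2\epsilon_n|f^\#(\lambda_n)| .$$
Divide by $\|k_{\lambda_n}\|$, square and sum. For large $N$ this gives (4) with
$$y_n=\frac{1-\overline{b(\lambda_n)}}{1-\overline{b(\mu_n)}}\,\frac{k_{\mu_n}}{\|k_{\lambda_n}\|},\qquad\delta_N=2\sqrt{C_N}\,\sup_{n\ge N}\epsilon_n .$$
By Step 4, $(\kappa_{\mu_n})$ is an AOS.

Now let $(\kappa_{\lambda_n})$ be a complete AOB, and let the $\mu_n$ be distinct. Choose a large $N$ with $\delta_N<\sqrt{c_1}$. By Step 4, the kernels at $\lambda_1,\dots,\lambda_{N-1},\mu_N,\mu_{N+1},\dots$ are complete.

If $f(\mu)=0$ with $\mu\in\mathbb C_+$, then $f/(z-\mu)=J^*(0,\varphi/(t-\mu))$ lies in $\mathcal H(b)$. So if $f$ vanishes at every $\mu_n$, the function
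$$f(z)\prod_{n<N}\frac{z-\lambda_n}{z-\mu_n}$$
belongs to $\mathcal H(b)$ and is orthogonal to that complete system. Hence $f=0$, and $T:\kappa_{\lambda_n}\mapsto y_n$ has dense range. Since $\delta_N\to0$, the operator $T-I$ is a norm limit of finite-rank operators. By the Fredholm alternative $T$ is invertible, so $(\kappa_{\mu_n})$ is a Riesz basis. ∎
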